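\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\aq}{A_{\mathfrak{q}}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Kt}{\widetilde{K}}
\DeclareMathOperator{\DI}{DI}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

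\begin{document}

\title[The Dirac index for $U(p,q)$]{On the Dirac index of weakly fair $\aq(\lambda)$ modules of $U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Dong and Wong on the Dirac index of weakly fair $\aq(\lambda)$ modules of $U(p,q)$. We show that the index is one coefficient of a product of linear forms in an exterior algebra. The non-vanishing criterion and the multiplicities then follow from the binomial theorem.
\end{abstract}

\subjclass[2010]{Primary 22E46.}
\keywords{Blattner formula, cohomological induction, Dirac index, exterior algebra.}

\maketitle

\section{Introduction}

Let $G=U(p,q)$ and $K=U(p)\times U(q)$, and write $\frg=\frk\oplus\frp$ for the complexified Cartan decomposition. Let ${\rm Spin}_G={\rm Spin}_G^+\oplus{\rm Spin}_G^-$ be the spin module attached to $\frp$. It is a module for the spin double cover $\Kt$ of $K$. Given a $(\frg,K)$-module $X$, Parthasarathy's Dirac operator $D$ \cite{P} is an odd operator on $X\otimes{\rm Spin}_G$. Hence Vogan's \emph{Dirac cohomology}
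$$
H_D(X)=\ker D/(\ker D\cap\operatorname{im}D)
$$
has an even part $H_D^+(X)$ and an odd part $H_D^-(X)$. The \emph{Dirac index} $\DI(X)$ is the virtual $\Kt$-module $H_D^+(X)-H_D^-(X)$. Its overall sign depends on the labelling of ${\rm Spin}_G^\pm$ and will be ignored. If $X$ has finite length and an infinitesimal character, the Euler--Poincar\'e principle gives
\begin{equation}\label{eq-euler}
\DI(X)=X\otimes{\rm Spin}_G^+-X\otimes{\rm Spin}_G^-,
\end{equation}
see \cite[Section 3]{MPV}.

Huang, Kang and Pand\v zi\'c \cite{HKP} found the Dirac cohomology of $\aq(\lambda)$ for admissible $\lambda$. Barbasch and Pand\v zi\'c \cite{BP} treated unipotent representations of $U(p,q)$, and found binomial coefficients as multiplicities. Dong and Wong \cite[Theorem 5.11]{DW} then determined the Dirac index of every weakly fair $\aq(\lambda)$ module of $U(p,q)$. The index is non-zero exactly when a certain system of linear inequalities has a solution, and each multiplicity is a product of binomial coefficients. Their result, stated as Theorem \ref{thm-main} below, has since been used in \cite{Du,WDZZ}, and has analogues for $Sp(2n,\mathbb R)$ and $SO^*(2n)$ \cite{DW2}.

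The proof in \cite{DW}, which is the only one known to us, first extracts signs from the proof of \cite[Theorem 5.2]{HKP}. It then moves to the weakly fair range by coherent continuation and the translation principle of \cite{MPV}. Finally, it enumerates the shuffles which contribute to a given $\Kt$-type, and compares two families of permutations to show that all the contributions have one sign.

The aim of this paper is to replace the enumeration and the sign comparison by a single identity. For anticommuting variables $x,y$ and scalars $t_i,t_j$,
\begin{equation}\label{eq-key}
(t_ix+y)(t_jx+y)=(t_i-t_j)\,xy.
\end{equation}
We will see that $\DI(\aq(\lambda))$ is a coefficient in a product of linear forms $t_ix_c+y_c$, one for each coordinate $c$ of the infinitesimal character. By \eqref{eq-key}, each repeated coordinate contributes a factor $t_i-t_j$. The binomial coefficients in the theorem are those of the powers of $t_i-t_j$.

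Apart from \eqref{eq-euler} and the representation theory of compact groups, we use only the textbook facts on cohomological induction collected in Theorem \ref{thm-KV}. No result of \cite{DW} is assumed, and neither \cite{HKP} nor the translation principle is needed. The chains and the inequalities are taken from \cite{DW}, and the symbol $\Et_\mu$ from \cite{MPV}. Two of our devices are classical. Cancelling a symmetric algebra against the spin module is familiar from the theory of discrete series \cite{AS}; see also \cite{MPVZ}. Writing characters of unitary groups as wedge monomials is the finite form of the boson--fermion correspondence \cite{KR}.

Section 2 sets up the modules $\aq(\lambda)$ and recalls their $K$-types. Section 3 passes from the $K$-types to the Dirac index. Section 4 gives the product formula and proves the theorem.

\section{Cohomological induction}\label{sec-coho}

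Put $n=p+q$. Weights of the diagonal torus are written $(\mu_1,\dots,\mu_p\,|\,\mu_{p+1},\dots,\mu_n)$. Let $(p_1,q_1),\dots,(p_k,q_k)$ be pairs of non-negative integers with $\sum p_i=p$, $\sum q_i=q$ and $n_i:=p_i+q_i>0$. Cut the first $p$ positions into consecutive runs of lengths $p_1,\dots,p_k$, and the last $q$ positions into runs of lengths $q_1,\dots,q_k$. The $i$-th runs on the two sides together form the $i$-th \emph{block}.

Order the positions block by block, and from left to right within a block. This order defines a positive system $\Delta^+(\frg)=\Delta^+(\frk)\cup\Delta^+(\frp)$, in which $\Delta^+(\frk)$ is the standard one. It also defines a $\theta$-stable parabolic subalgebra $\frq=\frl\oplus\fru$: the roots of $\frl$ are those lying within a block, and the roots of $\fru$ are the other positive roots. Every $\theta$-stable parabolic subalgebra is $K$-conjugate to one of these. The Levi subgroup is $L=\prod U(p_i,q_i)$, and the relevant Weyl groups are
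$$
W_\frk=S_p\times S_q,\qquad W_\frl=\prod_i S_{n_i},\qquad W_{\frl\cap\frk}=\prod_i (S_{p_i}\times S_{q_i}).
$$
We write $\rho$, $\rho_c$, $\rho_c^L$, $\rho(\fru)$ and $\rho(\fru\cap\frp)$ for the half sums of the positive roots in $\frg$, $\frk$, $\frl\cap\frk$, $\fru$ and $\fru\cap\frp$.

Let $E_\mu$ be the $\frk$-type of highest weight $\mu$, and also the corresponding $K$-type or genuine $\Kt$-type. For a $\frk$-integral weight $\mu$, put $\Et_\mu=\det(w)E_{w\mu-\rho_c}$ if $w\in W_\frk$ makes $w\mu$ strictly $\Delta^+(\frk)$-dominant. Put $\Et_\mu=0$ if there is no such $w$. For a possibly infinite sum $f=\sum f_\mu e^\mu$ with $f_\mu\in\bbZ$, put $\Et(f)=\sum f_\mu\Et_\mu$. Each $\frk$-type receives finitely many terms, as $W_\frk$ is finite. For $w\in W_\frk$ and a finite-dimensional virtual module $V$, we have
\begin{equation}\label{eq-rules}
\Et(wf)=\det(w)\Et(f),\qquad \Et(f)\otimes V=\Et(f\cdot\ch V).
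\end{equation}
The first rule holds by definition. The second follows from Weyl's character formula, because $\ch V$ is $W_\frk$-invariant.

Let $\bbC_\lambda$ be a unitary character of $L$, so that $\lambda$ has a constant integer value $\lambda_i$ on the $i$-th block. Let $\caL_j$ be the cohomological induction functors of \cite{KV}, and put $S=\dim(\fru\cap\frk)$. The module $\aq(\lambda)=\caL_S(\bbC_\lambda)$ is called \emph{weakly fair} if $\langle\lambda+\rho(\fru),\gamma\rangle\geq0$ for every root $\gamma$ of $\fru$.

\begin{thm}\label{thm-KV}
The modules $\caL_j(\bbC_\lambda)$ have finite length and infinitesimal character $\lambda+\rho$ \emph{(\cite[Chapter V]{KV})}. Moreover:
\begin{itemize}
\item[(a)] \emph{(\cite[Theorem 0.53]{KV})} In the weakly fair range, $\caL_j(\bbC_\lambda)=0$ for $j\neq S$.
\item[(b)] \emph{(Generalized Blattner formula, \cite[Theorem 6.3.12]{V}, \cite[Theorem 5.64]{KV})}
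$$
\sum_j(-1)^{S-j}\caL_j(\bbC_\lambda)|_K=\Et\big(e^{\lambda+2\rho(\fru\cap\frp)+\rho_c}\,\ch\Sym(\fru\cap\frp)\big).
$$
\end{itemize}
\end{thm}

Part (b) is often written in the following equivalent way. With $M=\Sym(\fru\cap\frp)\otimes\bbC_{\lambda+2\rho(\fru\cap\frp)}$, the multiplicity of $E_\mu$ on the left side is
$$
\sum_j(-1)^j\dim\Hom_{L\cap K}\big(H^j(\fru\cap\frk,E_\mu),M\big).
$$
By Kostant's theorem and Weyl's formula for $L\cap K$, this number is $\sum_{w\in W_\frk}\det(w)\dim M_{w(\mu+\rho_c)-\rho_c}$, which is the multiplicity of $E_\mu$ on the right side.

\section{Dirac index}

The next formula is equivalent to \cite[Theorem 4.3]{DW}. We obtain it directly from the $K$-types.

\begin{prop}\label{prop-weyl}
If $\aq(\lambda)$ is weakly fair, then
$$
\DI(\aq(\lambda))=\pm\frac1{\#W_{\frl\cap\frk}}\sum_{w\in W_\frl}\det(w)\Et_{w(\lambda+\rho)}.
$$
\end{prop}

\begin{proof}
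For a sum of root spaces $\mathfrak m$, let $d_{\mathfrak m}$ be the product of $e^{\gamma/2}-e^{-\gamma/2}$ over the positive roots $\gamma$ in $\mathfrak m$. The character of ${\rm Spin}_G^+-{\rm Spin}_G^-$ is $\pm d_{\fru\cap\frp}\,d_{\frl\cap\frp}$. Summing geometric series gives $d_{\fru\cap\frp}\ch\Sym(\fru\cap\frp)=\pm e^{-\rho(\fru\cap\frp)}$. Since $\rho(\fru\cap\frp)+\rho_c=\rho(\fru)+\rho_c^L$, it follows from \eqref{eq-euler}, Theorem \ref{thm-KV} and \eqref{eq-rules} that
$$
\DI(\aq(\lambda))=\pm\Et\big(e^{\rho_c^L}\,e^{\lambda+\rho(\fru)}d_{\frl\cap\frp}\big).
$$
The group $W_{\frl\cap\frk}$ fixes $\lambda+\rho(\fru)$ and permutes the positive roots in $\frl\cap\frp$. So by \eqref{eq-rules} we may replace $e^{\rho_c^L}$ by its alternating average over this group, which is $d_{\frl\cap\frk}/\#W_{\frl\cap\frk}$ by Weyl's denominator formula. The denominator formula for $\frl$ now finishes the proof:
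\[
e^{\lambda+\rho(\fru)}d_{\frl\cap\frk}\,d_{\frl\cap\frp}=\sum_{w\in W_\frl}\det(w)e^{w(\lambda+\rho)}.\qedhere
\]
\end{proof}

\section{Dirac index of weakly fair $\aq(\lambda)$ modules of $U(p,q)$}

\subsection{A product formula}
Let $\tau=(\frac{n+1}2,\dots,\frac{n+1}2)$. The coordinates of $\lambda+\rho+\tau$ in the $i$-th block decrease from left to right, and form the set
$$
\caC_i=\{A_i,A_i-1,\dots,A_i-n_i+1\},\qquad A_i=\lambda_i+n_i+\dots+n_k.
$$
As in \cite{DW}, these intervals of integers are called \emph{chains}.

Consider the exterior algebra over $\bbZ[t_1,\dots,t_k]$ with generators $x_c,y_c$ for $c\in\bbZ$. We identify
\begin{equation}\label{eq-identify}
\Et_{(c_1,\dots,c_p|d_1,\dots,d_q)-\tau}\quad\text{with}\quad x_{c_1}\cdots x_{c_p}\,y_{d_1}\cdots y_{d_q}.
\end{equation}
This is legitimate: both sides alternate in the $c$'s and in the $d$'s, and both give linearly independent families when the two sequences strictly decrease. For a finite set $P\subset\bbZ$, let $x_P$ be the product of the $x_c$, $c\in P$, in decreasing order of $c$. Define $y_P$ likewise.

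\begin{prop}\label{prop-product}
If $\aq(\lambda)$ is weakly fair, then $\DI(\aq(\lambda))$ is, up to an overall sign, the coefficient of $t_1^{p_1}\cdots t_k^{p_k}$ in
$$
F=\prod_{i=1}^k\ \prod_{c\in\caC_i}(t_ix_c+y_c).
$$
The order of the factors affects only the overall sign.
\end{prop}

\begin{proof}
Apply \eqref{eq-identify} to each term of the sum in Proposition \ref{prop-weyl}, and group the generators by blocks. The grouping costs a sign which does not depend on $w$. The sum then becomes the product over $i$ of the elements
$$
\sum_{\sigma\in S_{n_i}}\sgn(\sigma)\,x_{c_{\sigma(1)}}\cdots x_{c_{\sigma(p_i)}}\,y_{c_{\sigma(p_i+1)}}\cdots y_{c_{\sigma(n_i)}},
$$
where $c_1>\dots>c_{n_i}$ are the entries of $\caC_i$. Sorting the generators by decreasing subscript absorbs $\sgn(\sigma)$. It leaves a word with subscripts $c_1,\dots,c_{n_i}$ in which exactly $p_i$ letters are $x$, and every such word arises $p_i!\,q_i!$ times. The displayed element is therefore $p_i!\,q_i!$ times the coefficient of $t_i^{p_i}$ in $(t_ix_{c_1}+y_{c_1})\cdots(t_ix_{c_{n_i}}+y_{c_{n_i}})$. Finally, $\prod p_i!\,q_i!=\#W_{\frl\cap\frk}$.
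\end{proof}

\subsection{Non-vanishing and multiplicities}
Let $\caR$ be the set of integers which lie in more than one chain. Put $\caU_i=\caC_i\setminus\caR$ and $r_{ij}=\#(\caC_i\cap\caC_j)$. A \emph{splitting} is a family of non-negative integers $(a_{ij},b_{ij})_{i<j}$ with $a_{ij}+b_{ij}=r_{ij}$. To a splitting we attach the numbers
$$
\alpha_i=\sum_{j>i}a_{ij}+\sum_{l<i}b_{li},\qquad \beta_i=\sum_{l<i}a_{li}+\sum_{j>i}b_{ij}.
$$
Thus $\alpha_i+\beta_i=\sum_{j\neq i}r_{ij}$. Call the splitting a \emph{solution} if
\begin{equation}\label{eq-ineq}
\alpha_i\leq p_i\quad\text{and}\quad\beta_i\leq q_i\qquad(1\leq i\leq k).
\end{equation}
This is the system of \cite[Lemma 5.6]{DW}. The further inequalities listed there, $a_{ij}\leq\min\{p_i,q_j\}$ and $b_{ij}\leq\min\{p_j,q_i\}$, follow from \eqref{eq-ineq}.

\begin{lemma}\label{lemma-unique}
If no integer lies in three chains, then a splitting is determined by $\alpha_1,\dots,\alpha_k$.
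\end{lemma}

\begin{proof}
Suppose that two distinct splittings give the same $\alpha_1,\dots,\alpha_k$. Call $i$ and $j$ neighbours if the splittings differ at the pair $\{i,j\}$. The chains of two neighbours must meet. No index $i$ has exactly one neighbour, for then the two values of $\alpha_i$ would differ. Among the indices having neighbours, choose $i$ with $A_i$ smallest. The chain of each neighbour of $i$ meets $\caC_i$ and reaches at least as high, so it contains $A_i$. Hence $A_i$ lies in three chains, a contradiction.
\end{proof}

Given subsets $P_i\subseteq\caU_i$, put
\begin{equation}\label{eq-PQ}
P=\caR\cup\bigcup_iP_i,\qquad Q=\caR\cup\bigcup_i(\caU_i\setminus P_i).
\end{equation}
When $\#P=p$ and $\#Q=q$, let $E(P|Q)=E_{(P|Q)-\tau-\rho_c}$, with both sets listed in decreasing order. Under \eqref{eq-identify} this $\Kt$-type is $x_Py_Q$.

\begin{thm}\label{thm-main}\emph{(\textbf{Dong--Wong} \cite[Theorem 5.11]{DW})}
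A weakly fair $\aq(\lambda)$ has non-zero Dirac index if and only if \eqref{eq-ineq} has a solution. More precisely, for each solution $(a_{ij},b_{ij})$ and each choice of subsets $P_i\subseteq\caU_i$ with $\#P_i=p_i-\alpha_i$, the $\Kt$-type $E(P|Q)$ occurs in $\DI(\aq(\lambda))$ with coefficient
$$
\pm\prod_{i<j}\binom{a_{ij}+b_{ij}}{a_{ij}}.
$$
No other $\Kt$-type occurs.
\end{thm}

\begin{remark}
These are the $\Kt$-types produced from the given solution by \cite[Algorithm 5.9]{DW}. That procedure puts every entry of $\caR$ on both sides of the bar, filling $\alpha_i$ of the $p_i$ left positions of the $i$-th block. It fills the other $p_i-\alpha_i$ with a subset $P_i$ of $\caU_i$, puts $\caU_i\setminus P_i$ on the right, and sorts each side. The standing hypothesis of \cite{DW}, that no integer lies in three chains and $\#\caR\leq\min\{p,q\}$, is not needed above.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-main}]
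Suppose first that some integer $c$ lies in three chains. Then $F=0$, because it contains three linear forms in the two generators $x_c,y_c$. There is no solution either. Indeed, among three intervals with a common point, one lies in the union of the other two. If it is $\caC_i$, then $\alpha_i+\beta_i=\sum_{j\neq i}r_{ij}>n_i$ for every splitting.

Now suppose that no integer lies in three chains. For each $c\in\caR$, bring together the two factors of $F$ with subscript $c$ and apply \eqref{eq-key}. This gives
\begin{equation}\label{eq-factor}
F=\pm\prod_{i<j}(t_i-t_j)^{r_{ij}}\ \prod_{c\in\caR}x_cy_c\ \prod_{i=1}^k\prod_{c\in\caU_i}(t_ix_c+y_c).
\end{equation}
Expand, taking $t_i^{a_{ij}}(-t_j)^{b_{ij}}$ from $(t_i-t_j)^{r_{ij}}$, and taking $t_ix_c$ from the last product exactly when $c\in P_i$. We get one term
$$
\pm\prod_{i<j}\binom{r_{ij}}{a_{ij}}\ \prod_{i=1}^k t_i^{\alpha_i+\#P_i}\ x_Py_Q
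$$
for each splitting and each choice of subsets $P_i\subseteq\caU_i$, with $P,Q$ as in \eqref{eq-PQ}. By Proposition \ref{prop-product}, the Dirac index comes from the terms with $\#P_i=p_i-\alpha_i$ for all $i$. As $\#\caU_i=(p_i-\alpha_i)+(q_i-\beta_i)$, such subsets exist exactly when \eqref{eq-ineq} holds.

No two of these terms have the same $P$. Indeed, $P$ determines $P_i=P\cap\caU_i$, hence $\alpha_i=p_i-\#P_i$, and hence the splitting by Lemma \ref{lemma-unique}. So the terms neither combine nor cancel, and the theorem follows.
\end{proof}

\begin{example}
Formula \eqref{eq-factor} also gives the relative signs. Take $G=U(5,6)$, with chains $\{7,6,5,4,3\}$, $\{5,4,3,2,1\}$, $\{1\}$ and signatures $(3,2)$, $(2,3)$, $(0,1)$. Then $\caR=\{5,4,3,1\}$ and
$$
F=\pm(t_1-t_2)^3(t_2-t_3)(t_1x_7+y_7)(t_1x_6+y_6)(t_2x_2+y_2)\,x_\caR y_\caR.
$$
The coefficient of $t_1^3t_2^2$ is $\pm(y_7y_6x_2-3x_7y_6y_2-3y_7x_6y_2)\,x_\caR y_\caR$. After sorting, the Dirac index is, up to an overall sign,
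$$
E(54321|765431)-3E(75431|654321)+3E(65431|754321).
$$
This agrees with \cite[Example 5.10]{DW}.\hfill\qed
\end{example}

\end{document}
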